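\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\genus}{genus}

\title{An elementary classification of surface Houghton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Aramayona--Domat--Leininger classification
of surface Houghton groups, which uses neither curve complexes nor
Nielsen--Thurston theory.
\end{abstract}

\maketitle

\section{Introduction}

Surface Houghton groups are countable groups of mapping classes of a surface of
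infinite genus. They were defined by Aramayona--Bux--Kim--Leininger \cite{ABKL},
and they act on the handles of the surface much as the classical Houghton groups
act on a finite union of copies of $\NN$.

We describe them briefly, leaving the details to Section~\ref{sec:prelim}. Start
with a compact surface of genus $g$ with $r$ boundary components, and attach to
each boundary component an infinite chain of identical pieces of genus $h$. The
result is the surface $\Sigma_r$ with $r$ ends, each accumulated by genus. The
mapping classes that carry almost every piece identically onto a piece form the
group $B(g,h,r)$. Those which also fix every end form its pure subgroup
$PB(g,h,r)$.

The purpose of this note is to give a simpler proof of the following result.

\begin{theorem}[Aramayona--Domat--Leininger \cite{ADL}]\label{thm:main}
Let $g,g'\ge0$, $h,h'\ge1$ and $r,r'\ge2$.
\begin{enumerate}
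\item $B(g,h,r)$ and $B(g',h',r')$ are commensurable if and only if $r=r'$.
\item $PB(g,h,r)\cong PB(g',h',r')$ if and only if $r=r'$ and $h=h'$.
\item $B(g,h,r)\cong B(g',h',r')$ if and only if $r=r'$, $h=h'$, and
$g'\equiv g+nh \pmod r$ for some $n\in\ZZ$.
\end{enumerate}
\end{theorem}

The last condition in (3) says that $g\equiv g'$ modulo $\gcd(h,r)$.

The difficulty lies in the ``only if'' directions of (2) and (3). The proof in
\cite{ADL}, which is the only earlier one we know of, first shows that every
isomorphism is induced by a homeomorphism. This is done by adapting the work of
Bavard--Dowdall--Rafi \cite{BDR}, and has two ingredients: an algebraic
characterization of Dehn twists, based on canonical reduction systems, and the
rigidity of curve complexes \cite{Ivanov,Luo}. The congruence in (3) is then
obtained by constructing periodic homeomorphisms from orbifold covers and
counting their fixed points.

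None of these steps is used here. In their place we prove directly that an
automorphism of the compactly supported mapping class group takes the group of a
large compact subsurface to the group of another one, of the same genus
(Proposition~\ref{prop:key}). The idea is that the image, merely by being large,
contains the group of some subsurface. It is normally generated by that group,
so it is generated by Dehn twists, and the curves of these twists fill the
subsurface we are looking for. In this way we never have to identify the image
of any particular twist. Parts (2) and (3) then follow by counting genus in each
end. The only results we quote are the textbook facts (F1)--(F4) of
Section~\ref{sec:prelim}.

\begin{remark}
The smallest case of (3) shows how the count works. Consider a compact
subsurface of $\Sigma_2$ with one boundary curve facing each end. If it is
preserved by an element of $B(g,2,2)$ that exchanges the ends, then it reaches
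equally far into both ends, modulo $2$. Its genus therefore has the parity of
$g$. An isomorphism matches up large subsurfaces of this kind and preserves
their genus, so $B(0,2,2)\not\cong B(1,2,2)$.
\end{remark}

For part (1) and the ``if'' directions we follow the ideas of \cite{ADL},
writing their \emph{engulfing} construction in coordinates. Our way of counting
genus is modeled on the homomorphisms of Aramayona--Patel--Vlamis \cite{APV}.
We do not recover the additional fact from \cite{ADL} that each individual
isomorphism is induced by a homeomorphism; Theorem~\ref{thm:main} does not
require it.

\section{Preliminaries}\label{sec:prelim}

Surfaces are oriented, and homeomorphisms between them preserve orientation. We
write $\NN=\{0,1,2,\dots\}$, $e_1,\dots,e_r$ for the standard basis of $\ZZ^r$,
$\one=e_1+\dots+e_r$, and $s(x)=x_1+\dots+x_r$. Inequalities and congruences
between vectors are coordinatewise, and a vector is \emph{large} if all its
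coordinates are. The group $\Sym(r)$ acts linearly by $\sigma e_i=e_{\sigma(i)}$.

\subsection{Surface Houghton groups}
Fix a compact connected surface $Y^h$ of genus $h$ with two boundary components,
and an orientation-reversing identification of one with the other. An \emph{arm}
is a half-infinite chain of copies of $Y^h$, called \emph{pieces}, each glued to
the next by this identification. We form $\Sigma=\Sigma_r$ by attaching an arm
to each boundary component of the \emph{core}, a compact connected surface of
genus $g$ with $r$ boundary components. A homeomorphism of $\Sigma$ is
\emph{eventually rigid} if it maps all but finitely many pieces onto pieces by
the identity of $Y^h$. The isotopy classes of such homeomorphisms form the
subgroup $B(g,h,r)$ of $\Map(\Sigma)$. By the classification of compact
surfaces, different choices give conjugate groups.

From now on we give $\Sigma$ the structure with $g=0$ and $h=1$. We put
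$\Gamma=\Gamma_r=B(0,1,r)$, and let $K\le\Gamma$ be the group of compactly
supported mapping classes. Let $Y_{i,n}$ be the $n$th piece of the $i$th arm.
For $x\in\NN^r$, let $Z(x)$ be the union of the core and the pieces $Y_{i,n}$
with $n\le x_i$; it has genus $s(x)$.

If $f$ is eventually rigid, there are $\sigma\in\Sym(r)$ and $m\in\ZZ^r$ with
$f(Y_{i,n})=Y_{\sigma(i),\,n+m_{\sigma(i)}}$ for large $n$. Setting
$f\cdot x=\sigma x+m$ for $x\in\ZZ^r$, we have
\begin{equation}\label{eq:action}
f(Z(x))=Z(f\cdot x)\qquad\text{for all large }x.
\end{equation}
Since the surfaces $Z(x)$ are pairwise non-isotopic, this defines an affine
action of $\Gamma$ on $\ZZ^r$, whose kernel is $K$. Comparing genera in
\eqref{eq:action} gives $s(m)=0$. Conversely, every $(\sigma,m)$ with $s(m)=0$
occurs: for large $x$ the surfaces $Z(x)$ and $Z(\sigma x+m)$ have the same
genus, so the rigid map between their complements extends to $\Sigma$. Thus
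\[
\Gamma/K\cong\{m\in\ZZ^r: s(m)=0\}\rtimes\Sym(r).
\]

\begin{lemma}[cf.\ {\cite[Section 3]{ADL}}]\label{lem:model}
Let $a\in\NN^r$ and $s(a)=g$. Then $B(g,h,r)$ and $PB(g,h,r)$ are realized by
the following finite-index subgroups of $\Gamma$:
\begin{align*}
B_h(a)&=\{f\in\Gamma: f\cdot a\equiv a \bmod h\},\\
P_h&=\{f\in\Gamma: f\text{ acts as translation by a vector in }h\ZZ^r\}.
\end{align*}
\end{lemma}

\begin{proof}
Take $Z(a)$ as the core, and group the remaining pieces of each arm into
consecutive blocks of $h$, using a chain of $h$ copies of $Y^1$ as $Y^h$. A
homeomorphism is eventually rigid for the blocks exactly when it is eventually
rigid for the original pieces and sends distant blocks to blocks. The latter
means that $a_i+m_{\sigma(i)}\equiv a_{\sigma(i)}\bmod h$ for all $i$, that is,
$f\cdot a\equiv a$. When $\sigma$ is trivial, this reads $m\equiv0$. The indices
are finite by the description of $\Gamma/K$.
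\end{proof}

\subsection{Twists and subsurfaces}
A \emph{curve} is an isotopy class of homotopically nontrivial simple closed
curves. Subsurfaces of $\Sigma$ are closed subsets bounded by finitely many
homotopically nontrivial circles, and these circles count as curves in the
subsurface. For a subsurface $S$, we let $S^c$ be the closure of
$\Sigma\smallsetminus S$, and $K(S)\le K$ the group of classes with compact
support in $S$. Note that $fK(S)f^{-1}=K(f(S))$ and that $K(S)$ commutes with
$K(S^c)$. We write $t_c$ for the Dehn twist about $c$, and $i(b,c)$ for
geometric intersection number. Mapping classes of compact surfaces fix the
boundary pointwise.

We use the following standard facts; see \cite[Chapters 1--5]{FM}, and also
\cite[Sections 3--5]{PR} for (F1) and (F3). In (F2) and (F3), $S$ is a compact
connected surface of genus at least $3$.

\begin{itemize}
\item[(F1)] We have $ft_cf^{-1}=t_{f(c)}$, and $f$ commutes with $t_c$ if and
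only if $f(c)=c$. Nonzero powers of $t_b$ and $t_c$ commute if and only if
$i(b,c)=0$. If $i(b,c)=1$, then $t_bt_ct_b=t_ct_bt_c$. Twists about distinct,
pairwise disjoint curves form a basis of a free abelian group.

\item[(F2)] $\Map(S)$ is perfect and is generated by finitely many twists about
nonseparating curves. It acts transitively on nonseparating curves, and on pairs
$(b,c)$ with $i(b,c)=1$. Any two nonseparating curves are joined by a sequence
of curves in which consecutive terms meet once.

\item[(F3)] The center of $\Map(S)$ is generated by the boundary twists. If
$S\subset\Sigma$ is a subsurface and no component of $S^c$ is an annulus, then
$\Map(S)\to K(S)$ is an isomorphism.

\item[(F4)] A finite set $\cA$ of curves \emph{fills} a compact subsurface
$F(\cA)$, well defined up to isotopy: put the curves in minimal position, take a
regular neighborhood of their union, and add the complementary disks. Every
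compact connected subsurface of positive genus arises in this way. As $\cA$ cuts
$F(\cA)$ into disks and boundary annuli, only finitely many curves in $F(\cA)$
have prescribed intersection numbers with the members of $\cA$.
\end{itemize}

The next lemma is well known. Much stronger bounds are proved in
\cite{Paris,BGP}, and its consequences in infinite genus appear in
\cite{PV,ABKL}. The pigeonhole principle is enough for what we need.

\begin{lemma}\label{lem:quotients}
If $S$ is a compact connected surface of genus $n\ge3$, then every homomorphism
from $\Map(S)$ to a group of order less than $n$ is trivial. Consequently, if
every component of a subsurface $E\subset\Sigma$ has infinite genus, then $K(E)$
has no proper subgroup of finite index. In particular, this holds for $K$.
\end{lemma}

\begin{proof}
Choose $n$ disjoint one-holed tori in $S$, and curves $b_j,c_j$ meeting once in
the $j$th torus. Two of the twists $t_{b_j}$, say $t_{b_1}$ and $t_{b_2}$, have
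the same image. Since $t_{c_1}$ commutes with $t_{b_2}$, the images of $t_{b_1}$
and $t_{c_1}$ commute. They also satisfy the braid relation, so they are equal.
By (F2), the same then holds for any two curves meeting once, and hence all
nonseparating twists have the same image. The image of $\Map(S)$ is therefore
cyclic and perfect, so it is trivial.

For every $n$, the group $K(E)$ is generated by groups $K(S)$ with $S$ compact,
connected and of genus at least $n$. So it has no nontrivial finite quotient.
\end{proof}

\section{Trunks}\label{sec:trunks}

A \emph{trunk} is a compact connected subsurface of $\Sigma$, of genus at least
$3$, with exactly $r$ boundary circles, the $i$th of which cuts off the $i$th
end. For example, $Z(x)$ is a trunk when $s(x)\ge3$. Hence every finitely
generated subgroup of $K$ lies in $K(Z)$ for some trunk $Z$. For any trunk $Z$,
(F1) and (F3) show that $K(Z)\cong\Map(Z)$, and that the $r$ boundary twists
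form a basis of its center. Inclusions between subsurfaces are understood up to
isotopy.

We first record how far a trunk $Z$ reaches into each end. Choose $x$ so that
$Z$ lies in the interior of $Z(x)$, and let $\delta_i$ be the genus of the
region between their $i$th boundary circles. The \emph{depth} of $Z$ is
\[
d(Z)=x-(\delta_1,\dots,\delta_r)\in\ZZ^r.
\]
Increasing $x_i$ increases $\delta_i$ by the same amount, so $d(Z)$ does not
depend on $x$.

\begin{lemma}\label{lem:depth}
Depth is an isotopy invariant. For trunks $Z,W$ and $f\in\Gamma$:
\begin{enumerate}
\item $s(d(Z))=\genus Z$ and $d(f(Z))=f\cdot d(Z)$;
\item if $Z\subset W$, then $d(Z)\le d(W)$, with equality only if $Z$ and $W$
are isotopic.
\end{enumerate}
\end{lemma}

\begin{proof}
An isotopy of $Z$ takes place inside some $Z(x)$, and does not change the
$\delta_i$. Genus is additive under gluing along separating circles. This gives
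the first formula, and shows that $d(W)-d(Z)$ lists the genera of the $r$
regions between $Z$ and $W$. If these vanish, the regions are annuli, which
proves (2). Finally, for large $x$, the map $f$ carries the $i$th region between
$Z$ and $Z(x)$ to the $\sigma(i)$th region between $f(Z)$ and $Z(f\cdot x)$.
Hence $d(f(Z))=f\cdot x-\sigma\delta=f\cdot(x-\delta)$.
\end{proof}

The following is an easy analog of results of Paris--Rolfsen \cite{PR} for
compact surfaces.

\begin{lemma}\label{lem:trunk}
Let $Z$ and $W$ be trunks.
\begin{enumerate}
\item The centralizer of $K(Z^c)$ in $K$ is $K(Z)$.
\item If $K(Z)\le K(W)$, then $Z\subset W$. In particular, $K(Z)$ determines $Z$
up to isotopy.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $f\in K$ centralizes $K(Z^c)$. Then $f$ fixes each boundary
curve of $Z$, as well as each end. So $f=f_0f_1\cdots f_r$, where $f_0\in K(Z)$
and $f_i\in K(E_i)$ for the components $E_1,\dots,E_r$ of $Z^c$. For $i\ge1$,
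the element $f_i$ is central in $K(E_i)$. It is supported in the region between
$b=\partial E_i$ and the $i$th boundary curve $c$ of some large $Z(x)$, so
$f_i=t_b^kt_c^l$ by (F3). It commutes with the twist about a curve in $E_i$ that
crosses $c$, so $l=0$. Thus $f\in K(Z)$. The other inclusion is clear.

(2) The boundary twists of $W$ commute with $K(Z)$, so $\partial W$ is disjoint
from a set of curves filling $Z$. Hence $Z\subset W$ or $Z\subset W^c$. In the
second case $K(Z)$ would commute with $K(W)$, and so be abelian, which it is
not. The last assertion follows from Lemma~\ref{lem:depth}(2).
\end{proof}

We come to the main point.

\begin{proposition}\label{prop:key}
For every automorphism $\theta$ of $K$ there is a trunk $X$ with the following
property. For each trunk $Z\supset X$, there is a trunk $Z'$ with
\[
\theta(K(Z))=K(Z')\qquad\text{and}\qquad\genus Z'=\genus Z.
\]
\end{proposition}

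\begin{proof}
Start with any trunk $X_0$. Using finite generation, choose trunks $X_1$ and
then $X_2$ with
\[
\theta(K(X_0))\le K(X_1)\le\theta(K(X_2)).
\]
Let $Z\supset X_2$ be a trunk, and put $H=\theta(K(Z))$.

\smallskip
\noindent\emph{Step 1: construction of $Z'$.}
By Lemma~\ref{lem:trunk}(2) we have $X_0\subset Z$, so $K(X_0)$ contains the
twist about a nonseparating curve of $Z$. By (F2), it normally generates $K(Z)$.
Since $\theta(K(X_0))\le K(X_1)\le H$, it follows that
\begin{equation}\label{eq:normal}
H\text{ is generated by the $H$-conjugates of }K(X_1).
\end{equation}
In particular, $H$ is generated by twists. Being finitely generated, it is
generated by the twists about a finite set $\cA$ of curves. As $K(X_1)\le H$, we
may assume that $\cA$ includes a set filling $X_1$. Let $Z'$ be the component of
$F(\cA)$ that contains $X_1$.

\smallskip
\noindent\emph{Step 2: $H=K(Z')$.}
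Each $t_c$ with $c\in\cA$ preserves $Z'$, so $H$ normalizes $K(Z')$. Since
$K(X_1)\le K(Z')$, we get $H\le K(Z')$ from \eqref{eq:normal}.

For the converse, consider $D=\theta(K(Z^c))$. It commutes with $H$, so it fixes
each member of $\cA$, and hence preserves $F(\cA)$. By (F4), every curve in $Z'$
has a finite $D$-orbit. But $D$ has no proper subgroup of finite index, by
Lemma~\ref{lem:quotients}. So $D$ fixes every curve in $Z'$, and therefore
commutes with $K(Z')$, which is generated by twists. By
Lemma~\ref{lem:trunk}(1), the centralizer of $D$ in $K$ is $H$. Thus
$K(Z')\le H$.

\smallskip
\noindent\emph{Step 3: $Z'$ is a trunk.}
The boundary twists of $Z'$ lie in the center of $H\cong K(Z)$, which has rank
$r$. So the circles of $\partial Z'$ fall into at most $r$ isotopy classes. Two
of these circles are isotopic only if they bound an annular component of
$(Z')^c$. Since $Z'\supset X_1$, the $r$ ends lie in $r$ different components of
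$(Z')^c$, whose boundaries already account for at least $r$ classes. Hence each
of these components has a single boundary circle, and there are no other
components. Also $\genus Z'\ge\genus X_1\ge3$.

\smallskip
\noindent\emph{Step 4: the genus.}
We now have $\Map(Z)\cong\Map(Z')$. One could finish by quoting that the genus
is determined by the maximal rank of an abelian subgroup \cite{BLM}, or by the
least index of a proper subgroup \cite{BGP}. Here is a direct argument instead.

Let $M_k$ be the mapping class group of a surface of genus $k$ with $r$ boundary
components. Let $n=\genus Z$, and suppose that $\genus Z'>n$. Choose trunks
$Z=Z_n\subset Z_{n+1}\subset\cdots$ with $\genus Z_k=k$. By
Lemma~\ref{lem:trunk}(2), the trunks $Z_k'$ given by Steps 1--3 are nested and
pairwise non-isotopic. By Lemma~\ref{lem:depth} their genera strictly increase,
so $\genus Z_k'>k$ for all $k\ge n$. Thus every $M_k$ with $k\ge n$ is
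isomorphic to some $M_l$ with $l>k$. Iterating, $M_n\cong M_l$ for arbitrarily
large $l$, and by Lemma~\ref{lem:quotients} the group $M_n$ has no nontrivial
finite quotient. This is absurd, since it acts nontrivially on $H_1(Z;\ZZ/2)$.
Hence $\genus Z'\le\genus Z$.

Finally, let $X_3$ be a trunk that plays the role of $X_2$ for $\theta^{-1}$,
and choose a trunk $X\supset X_2$ with $K(X_3)\le\theta(K(X))$. If $Z\supset X$,
then $Z'\supset X_3$. So the inequality just proved also applies to
$\theta^{-1}$ and $Z'$, and gives $\genus Z\le\genus Z'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We take the three parts in order, always realizing the groups as in
Lemma~\ref{lem:model}.

\subsection{Commensurability}

\begin{lemma}\label{lem:K}
Let $\theta\colon G\to G'$ be an isomorphism between finite-index subgroups of
$\Gamma_r$ and $\Gamma_{r'}$. Then $r=r'$, both groups contain $K$, and
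$\theta(K)=K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:quotients}, every finite-index subgroup of $\Gamma_r$ contains
$K$. The quotient $G/K$ is virtually $\ZZ^{r-1}$, hence residually finite. So
$K$ is the intersection of the finite-index subgroups of $G$, and $r-1$ is the
virtual rank of the quotient by this intersection. The same holds for $G'$, and
both descriptions are preserved by $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The two groups have finite index in $\Gamma_r$ and $\Gamma_{r'}$, so they are
commensurable if $r=r'$. The converse is given by Lemma~\ref{lem:K}.
\end{proof}

By Lemma~\ref{lem:K}, we may assume that $r=r'$ in the remaining parts, and we
may apply Proposition~\ref{prop:key} to the restriction to $K$ of any
isomorphism $\theta\colon G\to G'$ as above. For $f\in G$ and a trunk
$Z\supset X$ we have
\[
K(\theta(f)(Z'))=\theta(f)K(Z')\theta(f)^{-1}=\theta(K(f(Z))).
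\]
So Lemma~\ref{lem:trunk}(2) gives, for trunks $Z,W\supset X$,
\begin{equation}\label{eq:equiv}
f(Z)\subset W\quad\Longrightarrow\quad\theta(f)(Z')\subset W',
\end{equation}
and likewise with equalities in place of inclusions.

\subsection{Pure subgroups}

We recover $h$ as the least amount of genus that a pure element outside $K$ can
push out of a trunk.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The group $P_h$ does not depend on $g$, which gives one direction. Conversely,
let $\theta\colon P_h\to P_{h'}$ be an isomorphism. Take $f\in P_h$ acting as
translation by $he_1-he_2$. For large $x$, the trunk $W=Z(x+he_1)$ contains both
$Z=Z(x)$ and $f(Z)$. By \eqref{eq:equiv}, $W'$ contains both $Z'$ and
$\theta(f)(Z')$.

Since $\theta(f)\notin K$, it acts as translation by a nonzero vector
$v\in h'\ZZ^r$ with $s(v)=0$. So $v_i\ge h'$ for some $i$. By
Lemma~\ref{lem:depth}, the vector $u=d(W')-d(Z')$ satisfies $u\ge0$ and
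$u\ge v$. Therefore
\[
h=\genus W-\genus Z=\genus W'-\genus Z'=s(u)\ge u_i\ge h'.
\]
By symmetry, $h=h'$.
\end{proof}

\subsection{Isomorphisms}

We recover $g$, modulo $\gcd(h,r)$, as the genus of a trunk preserved by an
element that permutes the ends cyclically.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
The condition $f\cdot a\equiv a\bmod h$ is unchanged if we add $he_1$ or $\one$
to $a$. Hence $B(g,h,r)\cong B(g+h,h,r)\cong B(g+r,h,r)$. If $g\equiv g'$ modulo
$\gcd(h,r)$, then repeated additions of $h$ and $r$ bring $g$ and $g'$ to a
common value, so $B(g,h,r)\cong B(g',h,r)$.

Conversely, let $\theta\colon B_h(a)\to B_{h'}(a')$ be an isomorphism, where
$s(a)=g$ and $s(a')=g'$. In $B_h(a)/K$, the elements with finitely many
conjugates are exactly the translations. Indeed, the translations form an
abelian subgroup of finite index. On the other hand, conjugating
$x\mapsto\sigma x+m$ by the translation by $kh(e_i-e_{\sigma(i)})$ gives a
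different map for each $k\in\ZZ$ if $\sigma(i)\ne i$. The same holds in
$B_{h'}(a')/K$. So $\theta(P_h)=P_{h'}$, and $h=h'$ by part (2).

Let $\sigma$ be an $r$-cycle, and choose $\rho\in\Gamma$ with
$\rho\cdot x=\sigma(x-a)+a$. Then $\rho\in B_h(a)$, and for large $n$ it
preserves the trunk $Z=Z(a+n\one)$, of genus $g+nr$. By \eqref{eq:equiv},
$\theta(\rho)$ preserves $Z'$.

Let $\tau$ be the permutation of the ends induced by $\theta(\rho)$. Conjugation
by $\rho$ permutes the boundary twists of $Z$ according to $\sigma$. These form
a basis of the center of $K(Z)$, so the subgroup of the center fixed by $\rho$
has rank equal to the number of cycles of $\sigma$. The same holds for
$\theta(\rho)$, $K(Z')$ and $\tau$. Since $\theta$ identifies the two fixed
subgroups, $\tau$ is also an $r$-cycle.

Now $\theta(\rho)$ fixes $d(Z')$, by Lemma~\ref{lem:depth}, and it fixes $a'$
modulo $h$. So its linear part $\tau$ fixes $d(Z')-a'$ modulo $h$. As $\tau$ is
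an $r$-cycle, $d(Z')\equiv a'+k\one\bmod h$ for some $k\in\ZZ$. Summing
coordinates gives
\[
g+nr=\genus Z'=s(d(Z'))\equiv g'+kr\pmod h,
\]
and so $g\equiv g'$ modulo $\gcd(h,r)$.
\end{proof}

\end{document}
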